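\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[british]{babel}

\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\Mol[1]{\mathit{Mol}/{#1}}
\newcommand\skel[1]{\sigma_{\le #1}}
\newcommand\Max[1]{\mathrm{Max}_{>#1}\,}
\newcommand\flow{\mathscr{F}}
\newcommand\maxflow[1]{\mathscr{M}_{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lydim}{lydim}
\DeclareMathOperator{\frdim}{frdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{comm}[thm]{Comment}
\newenvironment{guide}{\begin{quote}\small}{\end{quote}}

\title{Freeness of higher-categorical diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the strict $\omega$-category of molecules over an oriented graded poset to be a polygraph. It is strictly weaker than the frame-acyclicity condition of Hadzihasanovic's freeness theorem.

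We then determine which sets of orders can occur as the top-dimensional layerings of a molecule, and show that all of them occur in dimension 4. In that dimension, freeness is undecidable, the laws of pasting have no finite axiomatisation, and recognising rewritable submolecules is NP-complete.
\end{abstract}

\section*{Introduction}

A pasting theorem promises that a diagram in a higher category has one composite, however the composition is carried out. In Hadzihasanovic's book \cite{H}, the shape of a diagram is an oriented graded poset $P$, the composable shapes are the \emph{molecules}, and the molecules over $P$ form a strict $\omega$-category $\Mol P$. The strong form of the pasting theorem says that $\Mol P$ is a polygraph, freely generated by its atoms. The book proves this when every molecule over $P$ is \emph{frame-acyclic}. The hypothesis is automatic up to dimension 3, and a 4-dimensional example shows that it cannot simply be dropped.

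Frame-acyclicity has remained the most general hypothesis in this framework. It is called ``apparently weakest'' in \cite{HK24}, and it is the hypothesis of Chanavat's recent pasting theorem for $(\infty,n)$-categories \cite{C26}. In another direction, the \emph{stricter} $\omega$-categories of \cite{CH,C25} satisfy, by definition, an infinite family of laws which makes the theorem unconditional.

Our first result replaces the hypothesis with an exact one.
\begin{enumerate}
\item $\Mol P$ is a polygraph if and only if every molecule over $P$ is \emph{exchange-connected}: its layerings in its layering dimension are linked by interchanges of adjacent layers (Theorem \ref{thm:criterion}). This is strictly weaker than frame-acyclicity (Proposition \ref{prop:strict}).
\end{enumerate}
One would like more: to test freeness by a finite computation on $P$, or to remove the hypothesis by adding finitely many axioms to those of strict $n$-categories. Both are impossible.
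\begin{enumerate}\setcounter{enumi}{1}
\item For finite 4-dimensional regular directed complexes $P$, it is undecidable whether $\Mol P$ is a polygraph (Theorem \ref{thm:undecidable}).
\item The equations of pasting in dimension 4 have no finite basis, and for $4\le n<\omega$ the stricter $n$-categories are not finitely axiomatisable in first-order logic (Theorem \ref{thm:nobasis} and Corollary \ref{cor:stricter}). This answers the question raised at the end of \cite[Section 8.2]{H}.
\end{enumerate}
These negative results come from one construction, which realises arbitrary Boolean constraints on the order of a family of 4-dimensional rewrites (Theorem \ref{thm:universal}). It also settles the case of dimension 4 left open in \cite{HK23}.
\begin{enumerate}\setcounter{enumi}{3}
\item The rewritable submolecule problem in dimension 4 is NP-complete (Theorem \ref{thm:np}).
\end{enumerate}
The dimension is optimal throughout. Up to dimension 3, $\Mol P$ is always a polygraph \cite{H}, strict and stricter categories coincide \cite{C25}, and the submolecule problem is solvable in polynomial time \cite{HK23}.

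\subsection*{What is not in the paper}

We only treat strict freeness, and do not claim that exchange-connectedness suffices for the homotopical conclusion of \cite{C26}. We also leave open whether freeness is stable under Gray products of regular directed complexes.

\subsection*{Structure of the paper}

Section \ref{sec:recall} recalls the framework and Section \ref{sec:criterion} proves the criterion. Section \ref{sec:helices} contains the construction. Sections \ref{sec:deciding}, \ref{sec:axioms} and \ref{sec:np} draw its consequences, and are independent of each other.

\subsection*{Main sources of the paper}

Frame-acyclicity descends from Steiner's \emph{splitness} \cite{S}. The sufficiency of our criterion refines the argument by adjacent swaps in \cite[Section 8.2]{H}. That two rewrites can be composable in either order without being related by interchange was found by Forest for parity complexes \cite{F}. The corresponding molecule in \cite{H} goes back to \cite[Section 8]{S} and \cite{HK23}, and its failure of freeness is credited there to Loubaton. In these examples one rewrite interferes with the convexity of another, in the sense also used for string diagrams \cite{BGK}, and our construction turns this interference into a switch. The 3-dimensional molecules that we use are modelled on Viennot's heaps of pieces \cite{V}.

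\section{Molecules and layerings}\label{sec:recall}

\begin{guide}
This section states the results of \cite{H} on which we rely. Nothing in it is new.
\end{guide}

\begin{dfn}[Conventions]
We use the notation of \cite{H}, and identify molecules along their unique isomorphisms. An \emph{$n$-element} is an element of dimension $n$. A \emph{molecule over $P$} is a morphism from a molecule $U$ to $P$, which we usually name by $U$. The atoms over $P$ generate $\Mol P$.

A pasting $U\cp\ell V$ is \emph{proper} if $\ell<\min\{\dim U,\dim V\}$. Otherwise it equals one of its factors. We write $\Max kU$ for the set of maximal elements of $U$ of dimension $>k$. For $\ell\le k$, the set $\Max k(U\cp\ell V)$ is the disjoint union of $\Max kU$ and $\Max kV$.
\end{dfn}

\begin{dfn}[Layerings and flow graphs]
A \emph{$k$-layering} of a molecule $U$ is a decomposition $U^{(1)}\cp k\dots\cp kU^{(m)}$ into $m=|\Max kU|$ molecules of dimension $>k$. The \emph{layering dimension} $\lydim U$ is the least $k\ge-1$ with $|\Max{k+1}U|\le1$.

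The graph $\maxflow kU$ has vertex set $\Max kU$, and an edge $x\to y$ when $\Delta_k^+x\cap\Delta_k^-y\ne\varnothing$. We write $\flow U$ for $\maxflow{\dim U-1}U$. A set of vertices is \emph{path-induced} if no path between two of them leaves the set.

The \emph{frame dimension} $\frdim U$ is the greatest dimension of $\cl\{x\}\cap\cl\{y\}$ for distinct maximal $x,y$, or $-1$ if $U$ is an atom. The molecule $U$ is \emph{frame-acyclic} if $\maxflow{\frdim V}V$ is acyclic for all submolecules $V\sqsubseteq U$.
\end{dfn}

\begin{prop}[{\cite[Sections 4.2--4.4]{H}}]\label{prop:lay}
Let $U$, $V$ be molecules.
\begin{enumerate}
\item $\frdim U\le\lydim U<\dim U$, and each of the first two is $-1$ exactly when $U$ is an atom.
\item If $U\cp\ell V$ is proper, its layering dimension is at least $\ell$, $\lydim U$ and $\lydim V$.
\item If $\lydim U\le k<\dim U$, then $U$ has a $k$-layering.
\item For $k\ge0$, each layer of a $k$-layering contains exactly one element of $\Max kU$, and has layering dimension $<k$. The resulting order on $\Max kU$ is a topological sort of $\maxflow kU$, and determines the layering. If $x$ precedes $y$, then $\cl\{x\}\cap\cl\{y\}\subseteq\partial_k^+x\cap\partial_k^-y$.
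\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Sections 3.4, 4.1, 4.3, 4.5, 7.1]{H}}]\label{prop:rew}
Let $U$ be an $n$-dimensional molecule.
\begin{enumerate}
\item Let $V$ be a round $(n+1)$-dimensional molecule with $\partial^-V\sqsubseteq U$. The gluing $U\cup V$ is a molecule with input boundary $U$. Its output boundary is the substitution $U[\partial^+V/\partial^-V]$, which replaces the interior of $\partial^-V$ with that of $\partial^+V$.
\item Every layer of an $n$-layering of an $(n+1)$-dimensional molecule has this form, with $V$ an atom. The $n$-boundaries of the layers are called the \emph{rewrite steps}.
\item An $(n-1)$-element of $U$ has at most one coface of each orientation.
\item A round $n$-dimensional molecule $V\subseteq U$ is a submolecule if and only if $U[\langle V\rangle/V]$ is a molecule, where $\langle V\rangle$ is the atom $\partial^-V\Rightarrow\partial^+V$.
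\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Sections 8.3, 8.4]{H}}]\label{prop:low}
Let $V\subseteq U$ be $n$-dimensional molecules with $V$ round. If $n=2$, then $V\sqsubseteq U$. If $n=3$, then $V\sqsubseteq U$ if and only if the 3-elements of $V$ are path-induced in $\flow U$.

Every morphism from a molecule to a 2-dimensional molecule is injective. Every molecule of dimension $\le3$ is frame-acyclic.
\end{prop}

\begin{thm}[{\cite[Sections 8.1, 8.2]{H}}]\label{thm:old}
If $U$ is frame-acyclic and $\frdim U\le k<\dim U$, then $\maxflow kU$ is acyclic and each of its topological sorts comes from a $k$-layering. If all molecules over $P$ are frame-acyclic, then $\Mol P$ is a polygraph.
\end{thm}

\section{Presenting polygraphs}\label{sec:criterion}

\begin{guide}
We record a layering as a word, and identify the moves on words that the interchange law allows. Classes of words form a strict $n$-category (Lemma \ref{lem:classes}). This is the invariant that makes our condition necessary, and we use it again in Section \ref{sec:axioms}.
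\end{guide}

\begin{dfn}[Word]
Let $U$ be a molecule and $k\ge0$. A \emph{$k$-word} of $U$ is the list of the elements of $\Max kU$ in the order of some $k$-layering. If $\dim U\le k$, the only $k$-word is the empty one.
\end{dfn}

\begin{dfn}[Exchange]
Let $pxys$ be a $k$-word of $U$, with $x,y$ letters, and let $W$ be the pasting of the layers of $x$ and $y$. Suppose that $W=W_1\cp\ell W_2$ with $\ell<k$, and with $x$, $y$ in different factors. Then
\[
W=(W_1\cp\ell\partial_k^-W_2)\cp k(\partial_k^+W_1\cp\ell W_2)
=(\partial_k^-W_1\cp\ell W_2)\cp k(W_1\cp\ell\partial_k^+W_2),
\]
so $pyxs$ is also a $k$-word. We say that the two differ by an \emph{exchange}, and write $\sim$ for the equivalence relation generated by exchanges. The same identity with $k-1$ in place of $k$ shows that we may always take $\ell=k-1$.
\end{dfn}

\begin{dfn}[Exchange-connected molecule]
A molecule $U$ is \emph{exchange-connected} if it is an atom, or if all its $k$-words are $\sim$-equivalent for $k=\lydim U$.
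\end{dfn}

\begin{lem}\label{lem:shuffle}
Let $\ell\le k$, suppose $U\cp\ell V$ is defined, and let $u$, $v$ be $k$-words of $U$, $V$. Then $uv$ is a $k$-word of $U\cp\ell V$, whose class depends only on the classes of $u$ and $v$. If $\ell<k$, every shuffle of $u$ and $v$ is a $k$-word equivalent to $uv$.
\end{lem}
\begin{proof}
For $\ell=k$, concatenate the layerings. Let $\ell<k$. Write $U^{(i)}$ for the layers of $u$, and put $U_0=\partial_k^-U$ and $U_i=\partial_k^+U^{(i)}$; do the same for $V$. By interchange and unitality, each shuffle is the word of a layering in which the layer following $i$ letters of $u$ and $j$ letters of $v$ is $U^{(i+1)}\cp\ell V_j$ or $U_i\cp\ell V^{(j+1)}$. Two consecutive layers of different kinds paste to $U^{(i+1)}\cp\ell V^{(j+1)}$, so they can be exchanged. Thus all shuffles are equivalent.

Suppose $W=W_1\cp{k-1}W_2$ exhibits an exchange in $u$. The corresponding two layers of $uv$ paste to $W\cp\ell V_0$, which is
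\[
W_1\cp{k-1}(W_2\cp{k-1}V_0)\quad\text{or}\quad
(W_1\cp\ell\partial_{k-1}^-V_0)\cp{k-1}(W_2\cp\ell V_0)
\]
according as $\ell=k-1$ or $\ell<k-1$. This exhibits an exchange in $uv$. Exchanges in $v$ are symmetric.
\end{proof}

\begin{dfn}[Bounded molecule]
Given $0\le k<n$, call a molecule $V$ \emph{bounded} if $\dim V\le n$ and $\lydim V\le k$. By Proposition \ref{prop:lay}, a bounded molecule has a $k$-word. Moreover, if $V\cp\ell V'$ is bounded, then either $\ell\le k$ and both factors are bounded, or $\ell>k$ and the pasting is not proper.
\end{dfn}

\begin{lem}\label{lem:classes}
Let $P$ be an oriented graded poset and $0\le k<n$. For each bounded molecule $V$ over $P$, let $\approx$ be an equivalence relation on its $k$-words. Suppose that $\approx$ contains $\sim$, is compatible with concatenation in the situation of Lemma \ref{lem:shuffle}, and has a single class when $\dim V<n$.

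Then there are a strict $n$-category $X$ and a strict functor $X\to\skel n\Mol P$ whose fibre over a bounded molecule is its set of $\approx$-classes, and whose other fibres are singletons. For $\ell\le k$, an $\ell$-composite lying over a bounded molecule is given by concatenation.
\end{lem}
\begin{proof}
The fibres specify the cells. There is one cell over each molecule of dimension $<n$, and this specifies the boundaries. Let $t,t'$ be $\ell$-composable cells over $V,V'$. If $\dim V'\le\ell$, put $t\cp\ell t'=t$, and symmetrically. If the pasting is proper and bounded, concatenate representatives. Otherwise take the only cell over $V\cp\ell V'$. For $\ell\le k$, the first clause agrees with concatenation, since the discarded factor has the empty word.

Unitality and compatibility with boundaries are immediate. The other axioms need only be checked over bounded molecules. Associativity holds by concatenation if $\ell\le k$. If $\ell>k$, it holds because at least two of the three factors are units.

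Consider $(t\cp pt')\cp\ell(u\cp pu')$ and $(t\cp\ell u)\cp p(t'\cp\ell u')$ with $\ell<p$. If $p\le k$, their words are two shuffles of the words of $t\cp pt'$ and $u\cp pu'$, and Lemma \ref{lem:shuffle} applies. If $p>k$, the outer pasting in the second expression is not proper. Say $t'$ and $u'$ have dimension $\le p$. Then both expressions equal $t\cp\ell u$.
\end{proof}

\begin{dfn}[The comparison functor]\label{dfn:comparison}
Let $C_n$ be the cellular extension of $\skel{n-1}\Mol P$ by the $n$-dimensional atoms over $P$, and let $q_n\colon C_n\to\skel n\Mol P$ be the canonical functor. A cellular extension of this kind leaves the $(n-1)$-skeleton unchanged, and is generated by this skeleton and the new cells \cite{ABG}. Hence $q_n$ preserves dimensions, is surjective, and is bijective on cells of dimension $<n$.

The generators of a polygraph form a minimal generating set \cite[Section 8.2]{H}. Every generating set of $\Mol P$ contains the atoms, since an atom is not a proper pasting. So $\Mol P$ is a polygraph if and only if every $q_n$ is bijective.
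\end{dfn}

\begin{thm}\label{thm:criterion}
Let $P$ be an oriented graded poset. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Mol P$ is a polygraph;
\item[(b)] every molecule over $P$ is exchange-connected.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). We prove (b) by induction on the dimension $n$ of a molecule $U$ over $P$. Let $k=\lydim U\ge0$. A bounded molecule of dimension $<n$ has a single $\sim$-class of $k$-words. This is the inductive hypothesis if its layering dimension is $k$, and otherwise its word has at most one letter. So Lemma \ref{lem:classes} applies to $\sim$, and gives $X\to\skel n\Mol P$.

There is one cell of $X$ over each atom. Since $q_n$ is an isomorphism, the projection therefore has a section $s$. Let $w$ be any $k$-word of $U$. Each of its layers has a one-letter word, so applying $s$ to the layering shows that $s(U)$ is the class of $w$. Hence $U$ has only one class.

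Assume (b), and fix $n$. We show by induction on $k<n$ that every molecule over $P$ of dimension $\le n$ and layering dimension $\le k$ has exactly one lift to $C_n$. When writing a cell of $C_n$ as a composite of generators and lower-dimensional cells, we may assume that all the underlying pastings are proper, because $q_n$ preserves dimensions. In particular, the only lift of an $n$-dimensional atom is its generator. This is the case $k=-1$.

Let $k\ge0$ and let $w$ be a $k$-word of a bounded molecule $V$. Its layers have unique lifts by the inductive hypothesis, and these are $k$-composable since $k<n$. Write $[w]$ for their composite, or for the unique lift of $V$ if $w$ is empty. For a bounded pasting along $\ell\le k$, with words $u,v$ of the factors, we have
\begin{equation}\label{eq:lift}
[u]\cp\ell[v]=[uv],\qquad\text{and also}\quad[u]\cp\ell[v]=[vu]\quad\text{if }\ell<k.
\end{equation}
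This is clear for $\ell=k$. For $\ell<k$, the use of interchange and unitality in Lemma \ref{lem:shuffle} can be repeated in $C_n$. It writes $[u]\cp\ell[v]$ as a $k$-composite of lifts of the layers of any chosen shuffle, and those lifts are unique.

Every lift $t$ of a bounded molecule is of the form $[w]$. Indeed, if $t$ is a generator or has dimension $<n$, it is the only lift, so any $w$ will do. Otherwise $t=t'\cp\ell t''$ over a proper pasting. Then $\ell\le k$ and both factors are bounded, so we conclude by induction on the expression and \eqref{eq:lift}.

Finally, \eqref{eq:lift} applied to $W_1\cp\ell W_2$ shows that an exchange does not alter $[w]$. By (b), a molecule of layering dimension $k$ has exactly one lift.
\end{proof}

\begin{prop}\label{prop:fa}
A frame-acyclic molecule is exchange-connected.
\end{prop}
\begin{proof}
This is the argument of \cite[Section 8.2]{H}. Let $k=\lydim U\ge0$. By Theorem \ref{thm:old}, the $k$-words are the topological sorts of $\maxflow kU$. Any two are linked by swaps of consecutive letters $x,y$ not joined by an edge. Let $W$ be the pasting of their layers. By Proposition \ref{prop:lay}, $\cl\{x\}\cap\cl\{y\}$ has no $k$-element, so $0\le\frdim W<k$. Then $W$ has a layering in its frame dimension, which separates $x$ from $y$. So the swap is an exchange.
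\end{proof}

\begin{lem}\label{lem:one}
A molecule of dimension $\le4$ with at most one 4-element is frame-acyclic.
\end{lem}
\begin{proof}
The hypothesis passes to submolecules. By Proposition \ref{prop:low}, it suffices to show that $\maxflow{\frdim U}U$ is acyclic when $U$ has exactly one 4-element $x$. By Proposition \ref{prop:rew}, $\partial^-x\sqsubseteq\partial^-U$, and $U'=\partial^-U[\langle\partial^-x\rangle/\partial^-x]$ is a 3-dimensional molecule. Its maximal elements are those of $U$, with $x$ replaced by an element having the same boundaries in dimensions $\le2$.

The closure of any other maximal element of $U$ lies in $\partial^-U\cap\partial^+U$, so it meets $\cl\{x\}$ only in $\partial_2x$. Hence $U$ and $U'$ have the same frame dimension $r\le2$, and $\maxflow rU\cong\maxflow rU'$, which is acyclic.
\end{proof}

\section{Heaps and helices}\label{sec:helices}

\begin{guide}
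We build 3-dimensional molecules by stacking bricks on a grid. The bricks form $m$ strands which wind around one another, and a 4-element replaces one strand with a second version of itself. Each strand periodically passes from the bottom of the stack to the top. It is rewritable unless a path through the other strands makes the same journey, and the existence of such a path depends on their versions.
\end{guide}

\begin{dfn}[Grid and ribbons]
A \emph{grid} $G$ is the oriented face poset of a square divided into unit squares. Edges point east or north, and each unit square points from its south and east sides to its west and north sides.

Take two monotone lattice paths with the same endpoints, one weakly below the other. The region between them is a molecule: the lower path is turned into the upper one by flipping one corner at a time, and each flip is a square pasted with edges. It is round if the paths meet only at their endpoints. In particular, $G$ is a molecule.

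A \emph{ribbon} is the closure of a non-empty sequence of squares, each immediately east or north of the previous one. It is a round molecule. Its interior consists of its squares and its \emph{rungs}, the edges between consecutive squares. Non-consecutive squares of a ribbon share no edge.
\end{dfn}

\begin{dfn}[Heap]
Let $B$ be a grid or a ribbon, and let $w$ be a non-empty, finite, linearly ordered family of ribbons in $B$, called \emph{bricks}. For $y\in B$, let $C_y$ be the chain of bricks having $y$ in their interior. If $z$ is a face of $y$, then $C_z\subseteq C_y$. The \emph{heap} $H(B,w)$ has the following elements.
\begin{itemize}
\item For $y\in B$ and each initial segment $I$ of $C_y$, an element $(y,I)$ \emph{over $y$}. Its $\alpha$-faces are the $(z,I\cap C_z)$ with $z\in\Delta^\alpha y$.
\item For each brick $b$, a 3-element $b$. Its input and output faces are, respectively, the $(y,\{c\in C_y\mid c<b\})$ and the $(y,\{c\in C_y\mid c\le b\})$, for $y$ a square of $b$.
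\end{itemize}
\end{dfn}

\begin{lem}\label{lem:heap}
The heap $H(B,w)$ is a molecule, with input boundary $\{(y,\varnothing)\mid y\in B\}$ and output boundary $\{(y,C_y)\mid y\in B\}$. Its flow graph has an edge $b\to b'$ exactly when $b'$ is the successor of $b$ in $C_y$ for some square $y$.
\end{lem}
\begin{proof}
Each initial segment $I$ of $w$ gives a copy $B_I=\{(y,I\cap C_y)\mid y\in B\}$ of $B$. Let $b$ be the first brick outside $I$. The closure of the 3-element $b$ is the atom that rewrites the ribbon $b$ into a copy of itself, and it is glued to $B_I$ along its input. By Propositions \ref{prop:low} and \ref{prop:rew}, the result is a molecule with boundaries $B_I$ and $B_{I\cup\{b\}}$. The heap is the pasting of these molecules along $\cp2$. The flow graph is read off the definition.
\end{proof}

\begin{dfn}[Strand]
A \emph{strand} on a ribbon $R$ is a family $v$ of bricks in $R$, each with at least one rung, such that every rung of $R$ is a rung of exactly one of them. The bricks follow one another along $R$, and neighbours share one square. So $\flow H(R,v)$ is an orientation of a path graph.
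\end{dfn}

\begin{lem}\label{lem:strand}
Let $v$ be a strand on $R$.
\begin{enumerate}
\item $H(R,v)$ is round. Its interior consists of the bricks and of the 2-elements lying between two bricks.
\item Suppose $R\subseteq B$ and $v$ is an ordered subfamily of $w$ which meets the chain $C_y$ of $w$ in an interval, for each square $y$. Then the closure of $v$ in $H(B,w)$ is isomorphic to $H(R,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
The two boundaries of $H(R,v)$ are copies of $R$. They meet over the elements interior to no brick, that is, over $\partial R$. Together with the roundness of $R$, this gives the first part.

For a square $y$ of $R$, let $L_y$ be the part of $C_y$ below the non-empty interval $v\cap C_y$. For an edge $z$ of $R$, put $L_z=L_y\cap C_z$, where $y$ is a square of $R$ with face $z$. There is a choice of $y$ only if $z$ is a rung, say of $b\in v$, and then both choices give $\{c\in C_z\mid c<b\}$. For a vertex $z$, put $L_z=\varnothing$. The assignment $(y,I)\mapsto(y,L_y\cup I)$, $b\mapsto b$ is injective and preserves input and output faces. Its image is the closure of $v$, because round molecules are pure.
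\end{proof}

\begin{dfn}[Helix]\label{dfn:helix}
Fix $m\ge2$ and $K\ge1$, and put $D=2(m-1)$. In a grid $G$ of side $K(m-1)+1$, let the \emph{junction} $J_k$ be the square with coordinates $(k(m-1),k(m-1))$, for $0\le k\le K$.

For $1\le k\le K$, \emph{section $k$} consists of two ribbons from $J_{k-1}$ to $J_k$. The \emph{main route} makes $m-1$ steps east and then $m-1$ steps north. The \emph{detour} goes north first and then east. The main routes together form a ribbon with squares $y_0,\dots,y_{KD}$, where $y_{kD}=J_k$.

Section $k$ contributes the following bricks, each with a \emph{level}.
\begin{itemize}
\item The northward leg $A_k$ of the detour has level $k$, and the eastward leg $B_k$ has level $k+m$. They share the corner square.
\item For $1\le t\le m-1$, the dominoes $\cl\{y_p,y_{p+1}\}$ with $(k-1)D\le p<kD$ are bricks of level $k+t$, subject to a \emph{switch} $(k,t)$. If the switch is on, the two dominoes on $y_p,y_{p+1},y_{p+2}$ with $p=(k-1)D+2(t-1)$ are merged into one \emph{long} brick.
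\end{itemize}
Section $k$ is \emph{open} if all of its $m-1$ switches are on. We order the bricks by increasing level, and within a level from north-east to south-west. The resulting family is a \emph{helix}.

For $1\le j\le m$, \emph{strand $j$} consists of the bricks of level $\equiv j\pmod m$. It is a strand on the ribbon $R_j$ that takes the detour in the sections $k\equiv j$ and the main route elsewhere.

The levels present at $J_k$ are $k+1,\dots,k+m$. At the other main squares of section $k$ they are $k+1,\dots,k+m-1$. The remaining squares of a detour meet only $A_k$ and $B_k$. Hence each strand meets each $C_y$ in an interval, and the order of these intervals does not depend on the switches.
\end{dfn}

\begin{lem}\label{lem:excursion}
Let $w$ be a helix. Strand $j$ is path-induced in $\flow H(G,w)$ if and only if no section $k\equiv j$ is open. More precisely, let $b_0\to\dots\to b_{s+1}$ be a path with $s\ge1$ that meets strand $j$ exactly in its endpoints. Then $b_0$ and $b_{s+1}$ have levels $k$ and $k+m$, for an open section $k\equiv j$.
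\end{lem}
\begin{proof}
Suppose section $k$ is open, with long bricks $L_1,\dots,L_{m-1}$. In the sequence $A_k,L_1,\dots,L_{m-1},B_k$, consecutive bricks share a square and the levels increase. So there is a path through all of them, which leaves the strand of $A_k$ and $B_k$.

For the converse, let $\lambda(b)$ be the level of $b$, let $r(b)$ be the greatest $p$ with $y_p\in b$, and put
\[
\varphi(b)=r(b)-2\lambda(b).
\]
Levels do not decrease along an edge $b\to b'$, and there are three cases.
\begin{itemize}
\item If $\lambda(b')=\lambda(b)$, then $r(b')\le r(b)$, by the order within a level.
\item If the edge is $A_k\to B_k$, then $\varphi$ changes by $D-2m=-2$.
\item Otherwise $\lambda(b')>\lambda(b)$ and the bricks share a main square. Then $r(b')\le r(b)+2$, with equality only if $b'$ is long.
\end{itemize}
Thus $\varphi$ never increases. Moreover, an edge that changes the level and preserves $\varphi$ raises the level by one and ends at a long brick.

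Let $k=\lambda(b_0)$ and $k'=\lambda(b_{s+1})=k+cm$, where $c\ge1$. Bricks of level $k$ have $r\le(k-1)D$. The brick $b_s$ has level at most $k'-1$, and shares a main square with a brick of level $k'$, so $r(b_s)\ge(k'-m)D$. Therefore
\[
0\ge\varphi(b_s)-\varphi(b_0)\ge\bigl((c-1)m+1\bigr)D-2(cm-1)=2(c-1)m(m-2)\ge0.
\]
So every estimate is an equality: $r(b_0)=(k-1)D$, $\lambda(b_s)=k'-1$, and $\varphi$ is constant on $b_0,\dots,b_s$. These bricks visit every level from $k$ to $k'-1$. Only $b_0$ is in strand $j$, so $c=1$. For $1\le t\le m-1$, the path enters level $k+t$ at a long brick with $r=(k-1)D+2t$. This is the brick of the switch $(k,t)$, so section $k$ is open.
\end{proof}

\begin{dfn}[Prohibitions]
Write $[m]=\{1,\dots,m\}$. A \emph{prohibition} is a triple $(j,I,O)$, where $j\in[m]$ and $I,O$ are disjoint subsets of $[m]\setminus\{j\}$. It \emph{forbids $j$ at} $S\subseteq[m]\setminus\{j\}$ if $I\subseteq S$ and $O\cap S=\varnothing$. Given a list of prohibitions, a permutation $j_1\dots j_m$ of $[m]$ is \emph{admissible} if no $j_i$ is forbidden at $\{j_1,\dots,j_{i-1}\}$.
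\end{dfn}

\begin{dfn}[The complex of a list of prohibitions]\label{dfn:complex}
Given $d$ prohibitions, take $K=m\max\{d,1\}$, and assign a separate section $k\equiv j$ to each prohibition $(j,I,O)$. We define versions $v_i^0$ and $v_i^1$ of strand $i$ by setting its switches.
\begin{itemize}
\item In the section assigned to $(j,I,O)$, with $j\ne i$, its switch is off in version 0 if $i\in I$, off in version 1 if $i\in O$, and on otherwise.
\item In unassigned sections, all switches are off.
\end{itemize}
For $S\subseteq[m]$, let $w_S$ be the helix in which strand $i$ has version 1 exactly when $i\in S$. Then, for $j\notin S$, some section $k\equiv j$ is open in $w_S$ if and only if $j$ is forbidden at $S$.

Put $V_i^\varepsilon=H(R_i,v_i^\varepsilon)$. By Lemma \ref{lem:strand}, $V_i^0$ and $V_i^1$ are round with the same boundaries, and $V_i^0$ is the closure of strand $i$ in $H(G,w_\varnothing)$. Its interior is disjoint from the other $V_j^0$.

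Let $U$ be obtained from $H(G,w_\varnothing)$ by gluing the atom $V_i^0\Rightarrow V_i^1$ along $V_i^0$, for each $i$. Call its greatest element $x_i$. Then $U$ is a regular directed complex. Let $U_S\subseteq U$ be the result of substituting $V_i^1$ for $V_i^0$ in $H(G,w_\varnothing)$ for all $i\in S$.

The two versions of a strand share their input and output 2-elements over each square, and the order of the strands over a square is fixed. Hence
\begin{equation}\label{eq:flow}
\flow U_S=\flow H(G,w_S).
\end{equation}
\end{dfn}

\begin{thm}\label{thm:universal}
The complex $U$ of a list of prohibitions is a molecule if and only if there is an admissible permutation. In that case, its 3-words are exactly the $x_{j_1}\dots x_{j_m}$ with $j_1\dots j_m$ admissible. It can be constructed in time polynomial in $m$ and $d$.
\end{thm}
\begin{proof}
Suppose $U_S$ is a molecule and $j\notin S$. By Proposition \ref{prop:low}, Lemma \ref{lem:excursion} and \eqref{eq:flow}, we have $V_j^0\sqsubseteq U_S$ if and only if $j$ is not forbidden at $S$. In that case, by Proposition \ref{prop:rew}, $U_S\cup\cl\{x_j\}$ is a molecule with boundaries $U_S$ and $U_{S\cup\{j\}}$.

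Now $U_\varnothing$ is a molecule by Lemma \ref{lem:heap}. So an admissible permutation gives a sequence of molecules whose pasting along $\cp3$ is $U$.

Conversely, suppose $U$ is a molecule and take any 3-layering. Its first rewrite step is $\partial^-U=U_\varnothing$. By Proposition \ref{prop:rew}, the step preceding $x_j$ is $U_S$, where $S$ indexes the earlier letters, and $V_j^0\sqsubseteq U_S$. So the permutation is admissible.

Finally, the size of the grid and the number of bricks are polynomial in $m$ and $d$.
\end{proof}

\begin{cor}
Let $L$ be a non-empty set of permutations of $m\ge2$ letters. The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is the set of $(n-1)$-words of an $n$-dimensional molecule, for some $n$;
\item[(b)] $L$ is the set of 3-words of a 4-dimensional molecule;
\item[(c)] whenever $ps,p's'\in L$ and $p,p'$ have the same letters, $ps'\in L$.
\end{enumerate}
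\end{cor}
\begin{proof}
Clearly (b) implies (a). In an $(n-1)$-layering of $W$, the layers of a prefix with set of letters $S$ paste to $\partial^-W\cup\cl S$, and dually for suffixes. This depends only on $S$, so (a) implies (c).

Assume (c), and view permutations as maximal chains of subsets of $[m]$. By repeated splicing, a chain belongs to $L$ as soon as each of its steps occurs in some member of $L$. Every other step, from $S$ to $S\cup\{j\}$, is forbidden by a prohibition $(j,S,[m]\setminus(S\cup\{j\}))$ which forbids nothing else. Theorem \ref{thm:universal} gives (b).
\end{proof}

\section{Deciding freeness}\label{sec:deciding}

\begin{guide}
Two strands suffice to separate freeness from frame-acyclicity. They also suffice to encode a word problem, if we cut the helix and let a string rewriting system decide whether the cut can be bridged. Throughout this section $m=K=2$.
\end{guide}

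\begin{lem}\label{lem:track}
Let $U$ be as in \ref{dfn:complex}, let $Z$ be a 3-dimensional molecule over $U$, and let $y$ be a square. The 3-elements of $Z$ whose images contain $y$ form a path in $\flow Z$. Their images are distinct and have non-decreasing levels.
\end{lem}
\begin{proof}
Projection is a morphism $\skel2U\to G$. By Proposition \ref{prop:low}, each rewrite step in a 2-layering of $Z$ embeds into $G$, so it has at most one element over $y$. Hence, among the 3-elements in question, the output of each over $y$ is the input of the next. In $U$, passing from one brick to the next in this way either raises the level or moves south-west within a level.
\end{proof}

\begin{prop}\label{prop:strict}
There is a 4-dimensional molecule $U$ which is not frame-acyclic, and such that $\Mol U$ is a polygraph.
\end{prop}
\begin{proof}
Take the single prohibition $(2,\varnothing,\{1\})$. Then $U$ is a molecule whose only 3-word is $x_1x_2$. Strand 1 lies directly below strand 2 over $J_0$, and directly above it over $J_1$. The closures of $x_1$ and $x_2$ share no 3-element. So $\frdim U=2$ and $\maxflow2U$ has a cycle.

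Let $V$ be a molecule over $U$. If it has at most one 4-element, it is exchange-connected by Lemma \ref{lem:one} and Proposition \ref{prop:fa}.

Otherwise, put $Z=\partial^-V$. No brick of version 0 is an output face in $U$, so the input faces of all 4-elements of $V$ lie in $Z$. Distinct 4-elements have disjoint sets of input faces. By Lemma \ref{lem:track} at $J_0$, $V$ has exactly one element over $x_1$ and one over $x_2$.

Thus $Z$ contains copies of $A_2$ and $B_2$ from $v_2^0$, and a copy of the long brick of $v_1^0$. By Lemma \ref{lem:track} at $J_1$ and $J_2$, there is a path from the first to the second through the third. So the input boundary of the element over $x_2$ is not a submolecule of $Z$, and $V$ has only one 3-word. Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{dfn}[Coloured rules]
Take a finite semigroup presentation, with a symmetric set of relations $l=r$ between distinct non-empty words, and two non-empty words $u,v$. Whether $u=v$ in the semigroup is undecidable \cite{P}. To obtain a regular complex, we need rules whose two sides are embedded and meet only in their boundary.

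Let $M$ be 10 plus the total length of $u$, $v$ and the relations. A \emph{colouring} of a word $a_1\dots a_s$ is a sequence $i_0,\dots,i_s$ in $[M]$ whose terms at distance 1 or 2 are distinct. We view it as a word in the \emph{coloured letters} $(a_p,i_{p-1},i_p)$. It is \emph{pinned} if $i_0=1$ and $i_s=2$.

A \emph{rule} consists of a relation, or a trivial relation $ab=ab$ of length 2, with colourings of its two sides. These must have the same first colour, the same last colour, and no other repetition of colours. Fix pinned colourings $\hat u,\hat v$ of $u,v$, each without repetitions.
\end{dfn}

\begin{lem}\label{lem:colour}
We have $u=v$ in the semigroup if and only if the rules rewrite $\hat u$ into $\hat v$.
\end{lem}
\begin{proof}
One direction follows by forgetting colours. For the other, changing one inner colour of a colouring is an instance of a rule. Such changes connect any two pinned colourings of a word, by the usual recolouring argument \cite{J}. Indeed, proceed from left to right. To give a position its target colour $i$, first recolour any later position within distance 2 that has colour $i$. At most five colours are excluded in doing so.

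To apply a relation to a factor $l$, pass to a pinned colouring with no repetition among the positions within distance 2 of $l$. One exists by greedy extension. Then apply the rule that gives fresh colours to the inner positions of $r$. The result is again a pinned colouring.
\end{proof}

\begin{thm}\label{thm:undecidable}
For finite 4-dimensional regular directed complexes $P$, it is undecidable whether $\Mol P$ is a polygraph. It is also undecidable whether $P$ has frame-acyclic molecules.
\end{thm}
\begin{proof}
Let $U$ be the complex of the empty list of prohibitions. In each version, the only bricks containing $J_0$ are $A_1$, in strand 1, and the domino $b=\cl\{y_0,y_1\}$, in strand 2. Let $c$ be the 2-element between them. Split $c$ into two parallel copies: $c^-$, an output face of both versions of $A_1$, and $c^+$, an input face of both versions of $b$. Form $P$ by adding
\begin{itemize}
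\item edges $e_1,\dots,e_M$ from $\partial_0^-c$ to $\partial_0^+c$;
\item 2-elements $\mathsf s\colon\partial^-c\Rightarrow e_1$ and $\mathsf t\colon e_2\Rightarrow\partial^+c$, and a 2-element $e_i\Rightarrow e_j$ for each coloured letter $(a,i,j)$;
\item a 3-element for each rule, reading words as pastings along $\cp1$;
\item 3-elements $\mathsf{in}\colon c^-\Rightarrow\mathsf s\,\hat u\,\mathsf t$ and $\mathsf{out}\colon\mathsf s\,\hat v\,\mathsf t\Rightarrow c^+$.
\end{itemize}
By the conditions on colours, the closure of each new element is an atom. So $P$ is a regular directed complex.

Suppose that $u=v$. By Lemma \ref{lem:colour}, there is a round 3-dimensional molecule $Y$ over $P$ with input $\cl\{c^-\}$ and output $\cl\{c^+\}$. Let $U'$ be obtained from $U$ by splitting $c$ and gluing in $Y$. It has a morphism to $P$.

The analogue of $U_\varnothing$ in $U'$ is a molecule: in the proof of Lemma \ref{lem:heap}, glue $Y$ immediately after $A_1$. In each graph \eqref{eq:flow}, the only change is that the edge $A_1\to b$ is routed through $Y$, so both strands remain path-induced. The proof of Theorem \ref{thm:universal} then shows that $U'$ is a molecule with 3-words $x_1x_2$ and $x_2x_1$.

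An exchange would give $U'=W_1\cp2W_2$, with $x_1,x_2$ in different factors. Since $W_1\cap W_2=\partial_2^-W_2$, no output face of a 3-element of $W_2$ could be an input face of a 3-element of $W_1$. But strand 2 feeds strand 1 over $J_1$, and strand 1 feeds strand 2 over $J_2$. So $U'$ is not exchange-connected. By Theorem \ref{thm:criterion}, $\Mol P$ is not a polygraph, and so $P$ does not have frame-acyclic molecules.

It remains to show that, if $u\ne v$, no molecule over $P$ has two 4-elements. Lemma \ref{lem:one} and Theorem \ref{thm:old} then show that $P$ has both properties.

Call a 2-element \emph{marked} if it lies over $J_0$ or over $\mathsf s$. Since $\skel2\Mol P$ is a polygraph, projection to $G$ extends to a strict functor $\skel2\Mol P\to\Mol G$. It sends $\mathsf s$ to $J_0$, and sends the $e_i$, the coloured letters and $\mathsf t$ to $\partial^+J_0$. The number of marked elements of a 2-dimensional molecule equals the number of elements over $J_0$ in its image, as both are additive under $\cp0$ and $\cp1$. By Proposition \ref{prop:low}, this number is at most one.

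The only 3-elements of $P$ with marked faces are the versions of $A_1$ and $b$, together with $\mathsf{in}$ and $\mathsf{out}$. They move the marked element along the sequence
\[
(J_0,\varnothing)\xrightarrow{A_1}c^-\xrightarrow{\mathsf{in}}\mathsf s\xrightarrow{\mathsf{out}}c^+\xrightarrow{b}(J_0,C_{J_0}).
\]
Suppose that $V$ is a molecule over $P$ with two 4-elements. As in Proposition \ref{prop:strict}, $\partial^-V$ contains two distinct elements over $A_1$ or $b$. A 2-layering of $\partial^-V$ must then apply $A_1$, $\mathsf{in}$, $\mathsf{out}$ and $b$, in this order.

After $\mathsf{in}$, the rewrite step contains a chain of 2-elements spelling $\mathsf s\,\hat u\,\mathsf t$. Each edge has at most one coface of each orientation. So a rule whose input meets this chain in a 2-element rewrites a factor of the word between $\mathsf s$ and $\mathsf t$. For the same reason, the input of $\mathsf{out}$, which contains the only marked element, is the whole chain. Hence the rules rewrite $\hat u$ into $\hat v$, and $u=v$.
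\end{proof}

\section{Axiomatising pasting}\label{sec:axioms}

\begin{guide}
An equation with $N$ variables of dimension 4 can only permute $N$ blocks of a word, whatever cells are substituted for them. A molecule whose only two words are long and reverse to each other therefore escapes any given finite set of equations.
\end{guide}

\begin{dfn}[Equation]
An \emph{equation} is a pair of cells $t,t'$ in a finite polygraph $Q$ of dimension $\le4$. It has \emph{size} $\le N$ if each side can be written with at most $N$ occurrences of 4-dimensional generators. A strict $\omega$-category $X$ \emph{satisfies} it if $g(t)=g(t')$ for all strict functors $g\colon Q\to X$. It is \emph{valid} if $\Mol P$ satisfies it for every regular directed complex $P$.
\end{dfn}

\begin{dfn}[Stricter categories and laws]
A strict $\omega$-category $X$ is \emph{stricter} if, for every molecule $W$, every compatible family of strict functors $\Mol{\cl\{x\}}\to X$, indexed by $x\in W$, extends uniquely to $\Mol W$ \cite[\S6.2]{CH}. Chanavat proves that $\Mol P$ is stricter for every regular directed complex $P$ \cite{C25}.

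For a molecule $W$, write $FW$ for the extension $C_4$ of \ref{dfn:comparison} with $P=W$. It is a polygraph with one generator for each element $x$ of dimension $\le4$. For such $x$, $\Mol{\cl\{x\}}$ is the polygraph on the elements of $\cl\{x\}$ \cite[Sections 8.4, 9.1]{H}, so $FW$ is the colimit of these.

A \emph{law} is an equation between two cells of $FW$ lying over $\mathrm{id}_W$, where $\dim W\le4$. Stricter categories satisfy all laws. In particular, laws are valid.
\end{dfn}

\begin{thm}\label{thm:nobasis}
For every $N\ge2$, there is a strict 4-category that satisfies all valid equations of size $\le N$, but does not satisfy all laws. Hence the valid equations are not consequences of any finite set of them.
\end{thm}
\begin{proof}
Let $m=N+3$. For each $1<j<m$, take the prohibitions $(j,\{j-1,j+1\},\varnothing)$ and $(j,\varnothing,\{j-1,j+1\})$. They require $j$ to come between its neighbours. By Theorem \ref{thm:universal}, their complex $U$ is a molecule whose only 3-words are $x_1\dots x_m$ and $x_m\dots x_1$.

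A 3-word of a molecule $V$ over $U$ has an \emph{image}, which is a word in the $x_j$. Let $\approx$ be generated by relating two 3-words of $V$ whenever their images have the form
\[
p\,u_1\dots u_N\,s\qquad\text{and}\qquad p\,u_{\pi(1)}\dots u_{\pi(N)}\,s
\]
for possibly empty words $p,u_i,s$ and a permutation $\pi$. This contains $\sim$ and is compatible with concatenation. Let $X$ be given by Lemma \ref{lem:classes} for $n=4$ and $k=3$.

Such a move cuts a word into at most $N+2<m$ pieces, so it cannot turn $x_1\dots x_m$ into $x_m\dots x_1$. Hence $X$ has two cells over $\mathrm{id}_U$. Consider the functor $FU\to X$ that sends each generator to the only cell over its atom. It sends the composites along the two layerings to these two cells. So a law fails in $X$.

Let $t,t'$ in $Q$ be a valid equation of size $\le N$, and let $g\colon Q\to X$. By validity, $g(t)$ and $g(t')$ lie over the same molecule over $U$. For each 4-dimensional generator $a$, choose a representative of $g(a)$, with image $u_a$. We may write $t$ and $t'$ using only $\cp0,\dots,\cp3$. Then $g(t)$ has a representative whose image is the concatenation of the $u_a$ over the occurrences of generators in $t$, and similarly for $t'$. It suffices to show that each $a$ with $u_a$ non-empty occurs equally often in $t$ and $t'$, for then the two representatives differ by one move.

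Let $P$ be $U$ with each $x_j$ replaced by parallel copies $x_{j,a}$, one for each 4-dimensional generator $a$. Define $g'\colon Q\to\Mol P$ to agree with $g$ on the 3-skeleton, and to send $a$ to the molecule underlying $g(a)$ with each $x_j$ relabelled $x_{j,a}$. The number of 4-elements of $g'(t)$ with second index $a$ is the length of $u_a$ times the number of occurrences of $a$ in $t$. By validity, $g'(t)=g'(t')$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:stricter}
For $4\le n<\omega$, the class of stricter $n$-categories is not finitely axiomatisable in the first-order language of boundaries and compositions.
\end{cor}
\begin{proof}
Having dimension $\le4$ is a first-order property, so it suffices to treat $n=4$.

First we check that a strict 4-category $X$ satisfying all laws is stricter. A compatible family on a molecule $W$ gives a functor $d\colon FW\to X$. Two cells of $FW$ over the same molecule $V\to W$ are images of cells of $FV$ over $\mathrm{id}_V$, so $d$ identifies them. Thus $d$ descends to $\skel4\Mol W$.

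Since $X$ is a 4-category, the family gives $d(\partial_4^-t)=d(\partial_4^+t)$ for every atom $t$ over $W$. This property is preserved by composition, so it holds for all cells. Then $t\mapsto d(\partial_4^-t)$ is a strict functor extending the family. It is unique because the atoms generate.

A functor out of a finite polygraph is a finite tuple of cells satisfying finitely many boundary conditions, so each law is a first-order sentence. Suppose the stricter 4-categories were finitely axiomatisable. By compactness, their axioms would follow from finitely many laws and the axioms of strict 4-categories. For large $N$, the category of Theorem \ref{thm:nobasis} would then be stricter, although it violates a law.
\end{proof}

\section{Rewritable submolecules}\label{sec:np}

\begin{guide}
If only one strand is subject to prohibitions, the complex of Section \ref{sec:helices} is a molecule exactly when a Boolean formula is satisfiable. We subdivide the rewrite of that strand into small rewrites, which can always be scheduled. The question is then whether they can be merged back into one.
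\end{guide}

\begin{thm}\label{thm:np}
The following problem is NP-complete: given an inclusion $V\subseteq W$ of 4-dimensional molecules with $V$ round, decide whether $V\sqsubseteq W$.
\end{thm}
\begin{proof}
By the criterion of \cite[Section 4.5]{H}, $V\sqsubseteq W$ exactly when some topological sort of $\flow W$, with the 4-elements of $V$ contracted to one vertex, passes a test at each vertex. Each test is an instance of the same problem in dimension 3, which takes polynomial time by Proposition \ref{prop:low}. So the problem is in NP.

Let $\Phi$ be a formula in conjunctive normal form in the variables $1,\dots,m-1$. We may assume that no clause is empty or contains a variable with both signs. For each clause, take the prohibition $(m,I,O)$, where $I$ and $O$ are its sets of negated and unnegated variables. It forbids $m$ at $S$ exactly when the assignment $S$ falsifies the clause. By Theorem \ref{thm:universal}, the resulting complex $U$ is a molecule if and only if $\Phi$ is satisfiable.

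Strand $m$ has no switches in assigned sections, so its two versions give the same molecule $Y$. List its bricks $b_1,\dots,b_s$ along $R_m$. By Lemma \ref{lem:strand}, each $Y_i=\cl\{b_i,b_{i+1}\}$ is round. It is a submolecule of $Y$, since $\flow Y$ is an orientation of a path graph. Call $i$ \emph{late} if $(b_i,b_{i+1})=(A_k,B_k)$ for a section $k$ assigned to a clause with no negated variable. Otherwise call it \emph{early}.

Start from $Y$ and take each $i$ in turn, the early ones first. Glue an atom $Y_i\Rightarrow Y_i$ to the copy of $Y_i$ in the current output boundary. This gives a 4-dimensional molecule $V$ whose two boundaries are copies of $Y$. By Lemma \ref{lem:strand}, the interior of $Y$ is the union of the interiors of the $Y_i$. So the two boundaries meet exactly in $\partial Y$, and $V$ is round with $\langle V\rangle\cong\cl\{x_m\}$. Let $W$ be $U$ with $V$ in place of $\cl\{x_m\}$.

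We claim that $W$ is always a molecule. Starting from $U_\varnothing$, apply the early atoms, then $x_1,\dots,x_{m-1}$, then the late atoms. Every stage is isomorphic to some $U_S$, and there are no prohibitions on $1,\dots,m-1$. So we need only check that each $Y_i$ is path-induced when it is used.

A path between $b_i$ and $b_{i+1}$ that leaves this pair must leave strand $m$. By Lemma \ref{lem:excursion}, the pair is then $(A_k,B_k)$ for an open section $k$. The sections open in $w_\varnothing$ belong to clauses with no negated variable, so they do not obstruct an early atom. Those open in $w_{[m-1]}$ belong to clauses with no unnegated variable. Since no clause is empty, they do not obstruct a late atom. This proves the claim.

By Proposition \ref{prop:rew}, $V\sqsubseteq W$ if and only if $W[\langle V\rangle/V]\cong U$ is a molecule, that is, if and only if $\Phi$ is satisfiable. The construction takes polynomial time.
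\end{proof}

\begin{comm}
The reduction from $\Phi$ to $U$ also shows that it is NP-hard to decide whether a 4-dimensional regular directed complex is a molecule.
\end{comm}

\end{document}
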